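\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[Smoothing of Limit Linear Series of Arbitrary Rank]{Smoothing of Limit Linear Series of Arbitrary Rank on Saturated Metrized Complexes}
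\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Manjunath characterized the smoothable limit linear series of rank one on saturated metrized complexes. We extend their criterion to every rank $r$, with a map to a Bruhat--Tits building in place of their map to a tree. There is no hypothesis on the graph, the curves, or the dimension of any moduli space. In residue characteristic zero, the map exists if and only if the series is smoothable after adding a fixed base divisor. This divisor is zero in rank one and has degree $8(r-1)(g-1)$ on a minimal complex of genus $g$, which we show is optimal up to an absolute constant. No base points are needed when an explicit obstruction space vanishes, and this holds in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A saturated metrized complex attaches a curve $C_p$ over a field $\kappa$ to every point $p$ of a metric graph $\Gamma$. A pre-limit $g^r_d$ on it is a pair $(\cD,\cH)$, where $\cD$ is a divisor of degree $d$ and $\cH=\{H_p\}$ is a family of $(r+1)$-dimensional spaces of rational functions on these curves. It is \emph{smoothable} if it is the reduction of a linear series on a smooth curve. Luo and Manjunath \cite[Theorem 1.1]{LM} decided when this happens for $r=1$. We treat all ranks.

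{\bf Context and Motivation:} Eisenbud and Harris \cite{EH} smooth refined limit linear series on curves of compact type, provided they move in a family of the expected dimension. Osserman \cite{Os} extended this to curves of pseudocompact type. He \cite{He} deduced a necessary and sufficient gluing condition on certain general metrized complexes of that type. He and Zhang \cite{HZ} related limit linear series to configurations of lattices in buildings and obtained smoothing theorems for further special classes of curves.

The criterion of \cite{LM} is of a different kind, since it applies to every graph and needs no generality. Its proof lifts a harmonic morphism to a tree by the theorem of Amini, Baker, Brugall\'e and Rabinoff \cite{ABBR}, so it is confined to pencils. The same is true of the combinatorial smoothing theorem of Amini and Gierczak \cite{AG}. In rank two, Cartwright \cite{Ca} showed that lifting divisors is at least as hard as realizing matroids.

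\subsection{Smoothing Criterion in Arbitrary Rank}

A smoothable series satisfies two conditions. It is \emph{diagrammatic}, which means that poles are bounded by $\cD$ and vanishing orders match along edges (Definition~\ref{D:diag}). It is also \emph{developable}, which means that the $H_p$ are reductions of lattices in a single vector space, in the relative positions dictated by the edges (Definition~\ref{D:dev}). The second condition involves no smooth curve, and it is finitely verifiable (Section~\ref{S:finite}).

Put $K(p)=2g(C_p)-2+(\text{valence of }p)$. Then $\sum_pK(p)=2g-2$, where $g$ is the genus of the complex. We call the complex \emph{minimal} if $K(p)\ge0$ for all $p$.

\begin{theorem}[\textbf{Smoothing Criterion}]\label{T:main}
Suppose that $\operatorname{char}\kappa=0$. Let $(\cD,\cH)$ be a diagrammatic pre-limit $g^r_d$ on any saturated metrized complex. Let $\cB=\sum_pB_p$ be any effective divisor with
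\[
\deg B_p\ \ge\ 4(r-1)K(p)\qquad\text{for all }p\in\Gamma .
\]
Then $(\cD+\cB,\cH)$ is smoothable if and only if $\cH$ is developable. Moreover, every development is induced by a smoothing.
\end{theorem}

For $r=1$ one may take $\cB=0$, and this recovers the theorem of Luo and Manjunath. In general $\cB$ can be chosen independently of the series and of its degree. On a minimal complex it can be chosen of degree $8(r-1)(g-1)$.

We deduce Theorem~\ref{T:main} from a criterion without base points. It involves a finite-dimensional $\kappa$-vector space $\Ob(\cD,\cH)$, defined in Section~\ref{S:obs} by linear equations on the curves $C_p$.

\begin{theorem}[\textbf{Smoothing Criterion, Version II}]\label{T:unobs}
In any characteristic, a diagrammatic pre-limit $g^r_d$ with $\Ob(\cD,\cH)=0$ is smoothable if and only if it is developable. Moreover, every development is induced by a smoothing.
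\end{theorem}

One would like to take $\cB=0$ in all cases. This is impossible, and the order of magnitude in Theorem~\ref{T:main} is the correct one.

\begin{theorem}[\textbf{Sharpness}]\label{T:sharp}
Suppose that $\kappa$ has characteristic zero and infinite transcendence degree, for example $\kappa=\mathbb C$. For all $g,r\ge2$ there is a diagrammatic and developable pre-limit $g^r_{2r}$ on a minimal complex of genus $g$ such that $(\cD+\cB,\cH)$ is not smoothable for any effective $\cB$ with
\[
\deg\cB<\tfrac27(r-1)(g-1).
\]
\end{theorem}

The series in Theorem~\ref{T:sharp} has the same vanishing orders, flags and leading coefficients at all marked points as a smoothable series. These are the data used in rank one, so no criterion in terms of them can decide smoothability in every case. We do not give an exact criterion for obstructed series with $\cB=0$, and we do not determine the best constant between $2/7$ and $8$.

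Our method is to turn a development into a vector bundle on a family of nodal curves, and then to deform a homomorphism from this bundle to a line bundle. Several ingredients have precedents. The vanishing orders form a slope structure in the sense of \cite{AG}, and lattices are used in \cite{HZ}. Replacing a space of sections by a vector bundle is also the viewpoint of work of Battistella, Carocci and Wise on logarithmic linear series. The equations defining $\Ob$, and their higher analogues, are the maps $\mu_0,\mu_1,\dots$ of Arbarello and Cornalba \cite{AC}. Theorem~\ref{T:unobs} is analogous to the lifting of non-superabundant tropical curves \cite{CFPU}.

\subsection{Applications}

{\bf Application 1: Rank One.} We obtain a proof of the criterion of \cite{LM} that does not use the lifting of harmonic morphisms. We also obtain a criterion without their normalization that the series contain the constant functions.

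{\bf Application 2: Exact Criteria in Higher Rank.} Smoothability is equivalent to developability for all diagrammatic series on a cycle of rational curves. The same holds on an arbitrary complex under a numerical inequality at the points with $K(p)>0$ (Corollary~\ref{C:exact}).

{\bf Application 3: The Range of the Uncorrected Criterion.} For $\kappa$ as in Theorem~\ref{T:sharp}, developability characterizes smoothability of diagrammatic series of rank $r$ on all minimal complexes of genus $g$ exactly when $r=1$ or $g=1$. This follows at once from Theorems~\ref{T:main} and~\ref{T:sharp}.

\subsection{Outline of the Paper}
Section~\ref{S:notions} contains the definitions, and Section~\ref{S:obs} studies the obstruction space. Theorems~\ref{T:main} and~\ref{T:unobs} are proved in Section~\ref{S:proof}. Section~\ref{S:appl} contains the applications and the proof of Theorem~\ref{T:sharp}.

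\section{Notions Related to the Smoothing Criterion}\label{S:notions}

Let $\KK$ be an algebraically closed field, complete for a surjective valuation $\nu:\KK^*\to\mathbb R$, with valuation ring $R$ and residue field $\kappa$. The characteristics are arbitrary unless stated otherwise. We assume $r,d\ge1$ and put $n=r+1$. A \emph{lattice} in a $\KK$-vector space is the $R$-span of a basis.

\subsection{Saturated Metrized Complexes and Smoothings}

Following \cite{LM}, a \emph{saturated metrized complex} $\mathfrak C$ consists of a compact connected metric graph $\Gamma$, a smooth projective connected curve $C_p$ over $\kappa$ for each $p\in\Gamma$, and an injection of the tangent directions at $p$ into $C_p$. All but finitely many $C_p$ are rational. We identify a tangent direction $t$ with its image, called a marked point. We write $A_p$ for the set of marked points of $C_p$, and $C_p^\circ=C_p\setminus A_p$.

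A \emph{divisor} $\cD=\sum_pD_p$ is a finite integer combination of points of the curves $C_p^\circ$. A \emph{pre-limit $g^r_d$} is a divisor of degree $d$ together with $n$-dimensional subspaces $H_p\subset\kappa(C_p)$.

A \emph{vertex set} is a finite nonempty set $V\subset\Gamma$ that contains all points of positive genus or of valence other than two, and that cuts $\Gamma$ into a graph without loop edges. We orient each edge $e:v\to w$, write $\ell_e$ for its length, and choose $\pi_e\in\KK$ with $\nu(\pi_e)=\ell_e$.

Let $X$ be a smooth projective curve over $\KK$ with a skeleton $\Gamma$. Each $p\in\Gamma$ is a valuation $\nu_p$ on $\KK(X)$ whose residue field is the function field of a curve $C_p$. These curves form a saturated metrized complex. A function $f\ne0$ has a reduction $\tilde f_p\in\kappa(C_p)^*$, defined up to a scalar, and a divisor $D$ has a specialization $\tau_*D$. We use three standard facts \cite{BPR}, \cite[Section 4]{AB}.

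\begin{enumerate}
\item[(F1)] The function $p\mapsto\nu_p(f)$ is continuous and piecewise affine, with slope $\ord_t\tilde f_p$ in the direction $t$. The $C_p$-part of $\tau_*\dv f$ is the divisor of $\tilde f_p$ on $C_p^\circ$.
\item[(F2)] If $H\subset\KK(X)$ has dimension $n$, then $\Lambda_p=\{f\in H:\nu_p(f)\ge0\}$ is a lattice, and $\Lambda_p\otimes\kappa$ embeds in $\kappa(C_p)$. The image is the \emph{reduction} of $H$ at $p$.
\item[(F3)] A vertex set corresponds to a semistable model with components $C_v$. The node of $e:v\to w$ has an \'etale local equation $xy=\pi_e$, where $x$ restricts to a local parameter on $C_v$ and $y$ to one on $C_w$. At an interior point $q$ of $e$, the number $\nu_q(x)$ is the distance from $v$ along $e$, and $\tilde x_q$ is a coordinate on $C_q$.
\end{enumerate}

In (F3), the ideal $(x)$ consists of the functions that are divisible by $\pi_e$ at the generic point of $C_w$. It therefore descends to a Zariski neighborhood of the node. So we may take $x,y\in\KK(X)$, and the pair is unique up to $(x,y)\mapsto(\alpha x,\alpha^{-1}y)$ with $\alpha$ a unit. The same holds for a family with such nodes over a smooth $R$-scheme.

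\begin{definition}
A \emph{smoothing} of $(\cD,\cH)$ consists of a curve $X$ with a skeleton whose complex is identified with $\mathfrak C$, a divisor $D$ with $\tau_*D=\cD$, and a subspace $H\subset H^0(X,\cO(D))$ whose reduction at every $p\in\Gamma$ is $H_p$. It is \emph{pointed} if $1\in H$, in which case $D$ is effective.
\end{definition}

The smoothings considered in \cite{LM} are pointed. Our criteria hold in both settings, by Remark~\ref{R:pointed}.

\subsection{Diagrammatic Series}

For $t\in A_p$, let $S(t)=\{\ord_tf:0\ne f\in H_p\}$. This is a set of $n$ integers. A \emph{frame} at $t$ is a basis $(f_s)_{s\in S(t)}$ of $H_p$ with $\ord_tf_s=s$.

\begin{definition}\label{D:diag}
A vertex set is \emph{adapted} to $\cH$ if each edge $e:v\to w$, with ends $t\in A_v$ and $t'\in A_w$, satisfies the following conditions, where $S_e=S(t)$.
\begin{enumerate}
\item $S(t')=-S_e$.
\item At each interior point $q$ of $e$ we have $H_q=\langle z^s:s\in S_e\rangle$. Here $z$ is a coordinate on $C_q$ with its zero at the direction of $w$ and its pole at the direction of $v$.
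\end{enumerate}
We call $(\cD,\cH)$ \emph{diagrammatic} if there is an adapted vertex set and $H_p\subset H^0(C_p^\circ,\cO(D_p))$ for all $p$.
\end{definition}

If $r=1$ and $1\in H_p$ for all $p$, then $S(t)=\{0,m(t)\}$, where $m(t)$ is the multiplicity of $t$ in the local diagram of \cite{LM}. In that case the definition agrees with theirs.

\subsection{Developments}

Fix an adapted vertex set $V$. Bases $(f_s)$ of $H_v$ and $(f'_s)$ of $H_w$, indexed by $S_e$, are \emph{matched frames} for $e:v\to w$ if there are local parameters $\bar x,\bar y$ at the two ends of $e$ such that
\begin{equation}\label{E:matched}
f_s=\bar x^{\,s}\,(1+O(\bar x)),\qquad f'_s=\bar y^{\,-s}\,(1+O(\bar y))\qquad\text{for all }s\in S_e .
\end{equation}

\begin{definition}\label{D:dev}
A \emph{development} of $\cH$ on $V$ consists of an $n$-dimensional $\KK$-vector space $W$, lattices $\Lambda_v\subset W$, and isomorphisms $\phi_v:\Lambda_v\otimes\kappa\to H_v$ for $v\in V$, subject to the following condition. For each edge $e:v\to w$ there is a basis $(h_s)_{s\in S_e}$ of $\Lambda_v$ such that
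\begin{enumerate}
\item $(\pi_e^{-s}h_s)$ is a basis of $\Lambda_w$;
\item $(\phi_v(h_s))$ and $(\phi_w(\pi_e^{-s}h_s))$ are matched frames.
\end{enumerate}
We call $\cH$ \emph{developable} if it has a development on some adapted vertex set.
\end{definition}

The definition does not depend on the orientations or on the $\pi_e$, since changing $\pi_e$ rescales $\bar y$. A development extends to any larger vertex set. Indeed, if $q\in e$ is at distance $\nu(\pi)$ from $v$, let $\Lambda_q$ have basis $(\pi^{-s}h_s)$ and put $\phi_q(\pi^{-s}h_s)=z^s$. Thus a development maps $\Gamma$ to the Bruhat--Tits building of $\GL(W)$, and it sends $e$ to a straight segment with velocity vector $S_e$.

\subsection{Finite Verification of Developability}\label{S:finite}

By Corollary~\ref{C:anychar} below, developability may be tested on any one adapted vertex set. Choose a basis of each $H_v$. Matched frames for $e$ are then pairs of matrices $\bar P_e,\bar Q_e\in\GL_n(\kappa)$, and \eqref{E:matched} defines an explicit constructible set $\mathcal F$ of tuples $(\bar P_e,\bar Q_e)_e$. Put $\Delta_e=\operatorname{diag}(\pi_e^{-s})_{s\in S_e}$.

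Lifting the chosen bases, we see that a development is given by isomorphisms $g_v:\KK^n\to W$ such that $g_vP_e\Delta_e=g_wQ_e$ for some lifts $P_e,Q_e\in\GL_n(R)$ of a point of $\mathcal F$. Such $g_v$ exist exactly when
\begin{equation}\label{E:holonomy}
\prod_{e\in\gamma}\bigl(P_e\Delta_eQ_e^{-1}\bigr)^{\pm1}=1
\end{equation}
for each loop $\gamma$ in a set of generators of the fundamental group of $\Gamma$. The factors are ordered and signed along $\gamma$.

Let $M_0$ be the special fiber of the closure over $R$ of the $\KK$-variety \eqref{E:holonomy}. This closure is flat, so every $\kappa$-point of $M_0$ lifts to an $R$-point (see \cite{OP}). Hence $\cH$ is developable if and only if $\mathcal F\cap M_0\neq\emptyset$. The equations of $M_0$ form an initial ideal and are found by a Gr\"obner basis computation \cite[Chapter 2]{MS}. If $\Gamma$ is a tree, there is no condition.

\section{Obstructions to Smoothability}\label{S:obs}

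\subsection{The Obstruction Space}

Let $(\cD,\cH)$ be diagrammatic, and let $V$ be an adapted vertex set containing all $p$ with $D_p\ne0$. Let $\Xi$ be the space of tuples $\xi=(\xi_v)_{v\in V}$ with
\[
\xi_v\in H_v\otimes_\kappa H^0\bigl(C_v^\circ,\Omega(-D_v)\bigr)
\]
that satisfy the following two conditions.
\begin{enumerate}
\item If $(f_s)$ is a frame at $t\in A_v$ and $\xi_v=\sum_s f_s\otimes\eta_s$, then each form $f_s\eta_s$ has at most a simple pole at $t$. Call its residue $c_{t,s}$.
\item For each edge with ends $t,t'$ and each $s\in S(t)$, we have $c_{t,s}+c_{t',-s}=0$.
\end{enumerate}
Neither condition (1) nor the residues depend on the frame. Indeed, changes of frame are triangular, and $f_{s'}\eta_s$ is regular at $t$ when $s'>s$.

\begin{definition}
The \emph{obstruction space} $\Ob(\cD,\cH)$ consists of those $\xi\in\Xi$ for which every $\xi_v=\sum_if_i\otimes\eta_i$ satisfies
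\begin{equation}\label{E:mu}
\sum_if_i\,\eta_i=0\qquad\text{and}\qquad\sum_idf_i\cdot\eta_i=0 .
\end{equation}
The second sum is a quadratic differential on $C_v$.
\end{definition}

This space does not depend on $V$. At a new vertex $q$ inside an edge starting at $t\in A_v$, conditions (1) and (2) force $\xi_q=\sum_s c_{t,s}\,z^s\otimes z^{-s}dz/z$. Equations \eqref{E:mu} at $q$ then read $\sum_s c_{t,s}=\sum_s s\,c_{t,s}=0$. They follow from \eqref{E:mu} at $v$ by taking the top polar coefficients at $t$.

\subsection{Vanishing of Obstructions}

Call $p$ \emph{essential} if $g(C_p)>0$ or $|A_p|\ge3$. The essential points depend only on $\mathfrak C$. The first lemma says that all other points may be ignored.

\begin{lemma}\label{L:essential}
If $\xi\in\Xi$ vanishes at every essential point, then $\xi=0$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex that is not essential, so that $C_v$ is rational with at most two marked points. Two flags have a common adapted basis, so $H_v$ has a basis $(f_i)$ that is a frame at each marked point. Write $\xi_v=\sum f_i\otimes\eta_i$. Each $f_i\eta_i$ is regular on $C_v^\circ$ and has at most simple poles on $A_v$. It is therefore zero if $|A_v|\le1$, and it is a constant multiple of $dz/z$ if $A_v=\{0,\infty\}$. In the second case $\xi_v=0$ as soon as its residues at one marked point vanish. By condition (2) and connectedness, $\xi=0$ unless $\Gamma$ is a circle with no essential point.

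In that case orient $\Gamma$ cyclically, and let $\Sigma_e\subset S_e$ be the set of indices with nonzero residue. Let $e$ enter $v$ and let $e'$ leave $v$. If $f_i\eta_i\ne0$, then this form has no zero on $C_v^\circ$, so $\dv f_i=-D_v$ there. The orders of $f_i$ at the two marked points then add up to $\deg D_v$. Hence $\Sigma_{e'}=\Sigma_e+\deg D_v$. Going once around the circle gives $\Sigma_e=\Sigma_e+d$. Since $d\ge1$, each $\Sigma_e$ is empty, and $\xi=0$.
\end{proof}

Write $\omega_v=\Omega_{C_v}(A_v)$. This line bundle has degree $K(v)$.

\begin{lemma}\label{L:vanish}
Let $\xi\in\Ob(\cD,\cH)$. Then $\xi_v=0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\deg D_v-\sum_{t\in A_v}\max S(t)>K(v)$.
\item[(b)] $\operatorname{char}\kappa=0$, and there is a divisor $B$ on $C_v^\circ$ such that $H_v\subset H^0(C_v^\circ,\cO(D_v-B))$ and $H^0(C_v,\omega_v^{k}(-B))=0$ for $3\le k\le r+1$.
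\item[(c)] $\operatorname{char}\kappa=0$ and $r=2$, the space $H_v$ generates $\cO(D_v)$ on $C_v^\circ$ and defines an unramified map $C_v^\circ\to\mathbb P^2$, and $3\deg D_v>\sum_{t\in A_v}\sum_{s\in S(t)}s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\xi_v=\sum f_i\otimes\eta_i\ne0$, where $(f_i)$ is a basis of $H_v$.

(a) A nonzero $\eta_i$ has divisor at least $D_v$ on $C_v^\circ$, and order at least $-1-\max S(t)$ at each $t\in A_v$. Its degree therefore exceeds $2g(C_v)-2$, which is impossible.

(b) For a nonzero derivation $\partial$ of $\kappa(C_v)$ over $\kappa$, put $\mu_j=\sum_i(\partial^jf_i)\eta_i$. The Wronskian of the $f_i$ is nonzero, so there is a least $j\le r$ with $\mu_j\ne0$. By \eqref{E:mu} we have $j\ge2$. Since the earlier $\mu$'s vanish, the Leibniz rule has two consequences for a nonzero rational function $a$:
\begin{itemize}
\item replacing $\partial$ by $a\partial$ preserves $j$ and multiplies $\mu_j$ by $a^j$;
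\item $\sum_i\partial^j(af_i)\,\eta_i=a\mu_j$.
\end{itemize}
By the first, $\mu=\mu_j\cdot\theta^j$ is a well-defined nonzero $(j+1)$-differential, where $\theta$ is the form dual to $\partial$.

Let $P\in C_v^\circ$ have local parameter $u$. Take $\partial=d/du$ and $a=u^{m}$, where $m$ is the multiplicity of $D_v-B$ at $P$. The functions $af_i$ are regular at $P$, so the second identity gives $\ord_P\mu\ge D_v(P)-m=B(P)$.

At a marked point with local parameter $u$, take $\partial=u\,d/du$ and compute in a frame. Since $\partial$ does not lower orders, $\mu_j$ has at most a simple pole there. Thus $\mu$ is a nonzero section of $\omega_v^{j+1}(-B)$ with $3\le j+1\le r+1$, a contradiction.

(c) By \eqref{E:mu}, the vector $(\eta_i)$ equals $\lambda\cdot(f\times df)$ for a nonzero rational function $\lambda$. A change of basis multiplies $\lambda$ by a constant. By hypothesis, the least order at $P\in C_v^\circ$ of an entry of $f\times df$ is $-2D_v(P)$. Hence $\dv\lambda\ge3D_v$ on $C_v^\circ$. In a frame $(f_a,f_b,f_c)$ at $t$ we have
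\[
f_a\eta_a=\lambda f_af_bf_c\,d\log(f_c/f_b),
\]
so $\ord_t\lambda\ge-(a+b+c)$. Therefore $\deg\dv\lambda>0$, which is impossible.
\end{proof}

For $r=1$ the range of $k$ in (b) is empty, so pencils in characteristic zero are never obstructed. In higher rank, obstructions come from differentials of orders $3,\dots,r+1$.

\section{Proof of the Smoothing Criterion}\label{S:proof}

\subsection{Necessity}

\begin{proposition}\label{P:nec}
Let $(X,D,H)$ be a smoothing of $(\cD,\cH)$. Then $(\cD,\cH)$ is diagrammatic. On every adapted vertex set, the lattices $\Lambda_v\subset H$ of {\rm(F2)} and their reduction maps form a development.
\end{proposition}

We call this development the one \emph{induced} by the smoothing.

\begin{proof}
The inclusion $H_p\subset H^0(C_p^\circ,\cO(D_p))$ follows from (F1). Fix a nonzero element of $\bigwedge^nH$, and let $\delta(p)$ be its valuation with respect to the lattice $\bigwedge^n\Lambda_p$.

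\emph{Step 1: local structure.} Given $p$ and $t\in A_p$, lift a frame at $t$ to a basis $(h_s)$ of $\Lambda_p$. Let $q\ne p$ be sufficiently close to $p$ in the direction $t$. By (F1), the reduction of $h_s$ at $q$ has orders $s$ and $-s$ at the two marked points, and it has no other zero or pole. It is therefore a multiple of $z^s$. These monomials are independent. So they span $H_q$, and suitable multiples of the $h_s$ form a basis of $\Lambda_q$. It follows that $\delta$ is continuous, and that it is affine near $p$ in the direction $t$ with slope $\sum_{s\in S(t)}s$.

By compactness, $H_q$ is spanned by monomials for all but finitely many $q$. Take a vertex set containing the exceptions. By the previous paragraph, the set of exponents is locally constant on each open edge, and it agrees with $S(t)$ and $-S(t')$ near the two ends. So this vertex set is adapted.

\emph{Step 2: a basis along a whole edge.} Let $e:v\to w$ be an edge of any adapted vertex set, with ends $t,t'$. For $0\ne h\in H$ and $q$ interior to $e$, the reduction $\tilde h_q$ is a Laurent polynomial. The slope of $q\mapsto\nu_q(h)$ is its highest exponent just before $q$ and its lowest exponent just after $q$. Hence $\nu_q(h)$ is concave on $e$.

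By the elementary divisor theorem, $\Lambda_v$ has a basis $(h_i)$ such that suitable multiples of the $h_i$ form a basis of $\Lambda_w$. Suppose that the reductions at $v$ of two members $h_i,h_j$ have the same order at $t$, and say $\nu_w(h_i)\le\nu_w(h_j)$. Replacing $h_i$ by $h_i-ch_j$ with $c\in R^*$ preserves the stated property of the basis, and a suitable $c$ raises the order at $t$. After finitely many steps the orders are distinct, and we index the basis by them as $(h_s)_{s\in S_e}$.

Concavity gives $\nu_w(h_s)\le s\ell_e$ for each $s$. On the other hand, Step 1 gives
\[
\sum_s\nu_w(h_s)=\delta(w)-\delta(v)=\sum_ss\ell_e .
\]
So equality holds for every $s$. Thus $(\pi_e^{-s}h_s)$ is a basis of $\Lambda_w$, and $\nu_q(h_s)$ has slope $s$ on all of $e$.

\emph{Step 3: leading coefficients.} Take $x,y$ as in (F3) and put $u=h_s/x^s$. Then $\nu_q(u)=0$ on $e$, and at interior points the residue of $u$ is a constant. For $c\in R$, the set where $\nu_q(u-c)>0$ is open, so this constant does not depend on $q$. By (F1) applied to $u-c$, it equals the value at $t$ of the residue of $u$ on $C_v$. It also equals the value at $t'$ of the residue of $u$ on $C_w$. Rescale $h_s$ by a unit so that the constant is $1$. Since $h_s=x^su$ and $\pi_e^{-s}h_s=y^{-s}u$, the two frames are matched.
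\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{T:unobs}]
By Proposition~\ref{P:nec}, it remains to realize a given development $(W,\Lambda_v,\phi_v)$. Enlarge $V$ so that it contains all $p$ with $D_p\ne0$. For each edge, fix a basis $(h_s)$ and parameters $\bar x,\bar y$ as in Definition~\ref{D:dev}. Let $X_0$ be the nodal curve obtained by gluing the $C_v$ at their marked points, and let $L_0=\cO_{X_0}(\cD)$.

\emph{Step 1: a family of curves with the prescribed edge lengths.} The stack of nodal curves with a line bundle is smooth, and the nodes can be smoothed independently (see \cite{DM}; line bundles on curves are unobstructed). So there is a smooth affine $R$-scheme $T'$, smooth over this stack, that carries a projective family with a fiber $(X_0,L_0)$. We may assume that the node $e$ has \'etale local equation $x'y=q_e$, where $(q_e):T'\to\mathbb A^E_R$ is smooth and $E$ is the set of edges. Put
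\[
T=\{q_e=u_e\pi_e\text{ for all }e\}\subset T'\times\mathbb G_m^E ,
\]
where the $u_e$ are the coordinates on $\mathbb G_m^E$. This scheme is smooth over $\mathbb G_m^E$, hence over $R$. Its special fiber is $T_\kappa=\{q_e=0\text{ for all }e\}\times\mathbb G_m^E$.

Let $(\cX,\cL)$ be the induced family over $T$. With $x=x'/u_e$, its nodes have equations $xy=\pi_e$. By choosing the values of the $u_e$ and rescaling $(x,y)$, we obtain a point $o\in T(\kappa)$ with fiber $(X_0,L_0)$ at which $x,y$ agree to first order with $\bar x,\bar y$. Pass to an \'etale neighborhood of $o$ over which $\cX_\kappa$ is a union of smooth families $\cC_v$ with the same dual graph as $X_0$.

\emph{Step 2: the vector bundle of the development.} Define a subsheaf $\cW\subset W\otimes_R\cO_\cX$ as follows. On the complement of $\bigcup_{w\ne v}\cC_w$ it is $\Lambda_v\otimes_R\cO_\cX$. Near the node of $e:v\to w$ it is free on the sections
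\[
x^{-s}h_s=y^{s}\,(\pi_e^{-s}h_s),\qquad s\in S_e .
\]
This does not depend on the choice of $x$, which is unique up to a unit. The definitions agree on overlaps, because $x$ is invertible off $\cC_w$ and $y$ is invertible off $\cC_v$. Thus $\cW$ is a vector bundle, and over $\KK$ it is the trivial bundle with fiber $W$.

Put $\cE=\mathcal Hom(\cW,\cL)$ and $\cE_0=\cE|_{X_0}$. The maps $\phi_v$ define a section $\phi$ of $\cE_0$ away from the nodes. At a node, $\phi$ sends $x^{-s}h_s$ to $x^{-s}f_s$ on one branch and to $y^sf'_s$ on the other. By \eqref{E:matched}, both are regular with value $1$. Hence $\phi\in H^0(X_0,\cE_0)$.

Sections of the dualizing sheaf $\omega_{X_0}$ are forms with at most simple poles and opposite residues at the nodes. Using the local bases above, Serre duality therefore gives
\[
H^1(X_0,\cE_0)^*=H^0\bigl(X_0,\cW|_{X_0}\otimes L_0^{-1}\otimes\omega_{X_0}\bigr)=\Xi .
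\]

\emph{Step 3: deformations of $(X_0,L_0)$ span $H^1(X_0,\cE_0)$.} Let $\beta$ be the linear map from the tangent space of $T_\kappa$ at $o$ to $H^1(X_0,\cE_0)$ that sends a tangent vector to the obstruction to extending $\phi$ along it. We claim that $\beta$ is surjective.

Let $P\in C_v^\circ$ lie outside the support of $D_v$. Choose a small neighborhood $U$ of $P$ with a local parameter $u$. Glue the constant deformations of $(X_0,L_0)$ on $U$ and on $X_0\setminus P$ by
\[
1+\epsilon u^{-1}\qquad\text{or by}\qquad 1+\epsilon u^{-1}\,d/du .
\]
The first gluing deforms the line bundle, and the second deforms the curve. Both deformations are constant near the nodes, so they come from tangent vectors of $T'_\kappa$ along which all $q_e$ vanish.

Over such a deformation, $\cW$ is obtained by gluing its restrictions to the components. The gluing at a node depends on $x,y$ only through the value of $dx\otimes dy$ there. We lift the tangent vector to $T_\kappa$, choosing the variation of the $u_e$ so that these values stay constant. Then $\cW$ is constant on both charts, and the obstruction is represented on $U\setminus P$ by the cocycle
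\[
h\mapsto u^{-1}\phi_v(h),\qquad\text{respectively}\qquad h\mapsto u^{-1}\,d\phi_v(h)/du .
\]
Let $\xi\in\Xi$, with $\xi_v=\sum f_i\otimes\eta_i$. Up to sign, its pairings with these two classes are
\[
\res_P\Bigl(u^{-1}\sum_if_i\,\eta_i\Bigr)\qquad\text{and}\qquad\res_P\Bigl(u^{-1}\sum_i\frac{df_i}{du}\,\eta_i\Bigr).
\]
If $\xi$ annihilates the image of $\beta$, then both sums in \eqref{E:mu} vanish at every such $P$, for every $v$. Hence $\xi\in\Ob(\cD,\cH)=0$. This proves the claim.

\emph{Step 4: lifting $\phi$.} After shrinking $T$, there is a matrix $\Phi:\cO_T^a\to\cO_T^c$ whose kernel and cokernel compute $H^0$ and $H^1$ of $\cE$ after any base change. Pairs consisting of a point of $T$ and a section of $\cE$ over it form the closed subscheme $Z\subset T\times\mathbb A^a$ given by the $c$ equations $\Phi\varphi=0$.

Consider the Jacobian of these equations on the special fiber at $(o,\phi)$. In the directions of $\mathbb A^a$ it is $\Phi(o)$. In the directions of $T_\kappa$ it induces the map $\beta$ to the cokernel of $\Phi(o)$. By Step 3 it is surjective, so $Z$ is smooth over $R$ at $(o,\phi)$. By Hensel's lemma this point lifts to $Z(R)$. We obtain a curve $\cX_R$ over $R$, a line bundle $\cL$ lifting $L_0$, and a homomorphism $\varphi:\cW\to\cL$ lifting $\phi$.

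\emph{Step 5: the smoothing.} The nodes of $\cX_R$ have equations $xy=\pi_e$. So its generic fiber $X$ is smooth, and the complex of its skeleton is $\mathfrak C$.

Choose an affine open subset of $\cX_R$ that contains the nodes and generic points of $X_0$ and avoids the support of $\cD$. On it, lift the section $1$ of $L_0$ to a section $\sigma$ of $\cL$. Let $D$ be the divisor of $\sigma$ on $X$. Since $\sigma$ generates $\cL$ at the nodes, no point of $D$ specializes to a node. At a smooth point of $X_0$, apply (F1) to the quotient of $\sigma$ by a local generator of $\cL$. This shows that $\tau_*D=\cD$.

Put $H=\sigma^{-1}\varphi(W)\subset H^0(X,\cO(D))$. For $h\in\Lambda_v$, the function $\varphi(h)/\sigma$ is regular at the generic point of $C_v$ and restricts to $\phi_v(h)$. Hence $W\to H$ is an isomorphism, $H$ reduces to $H_v$ at $v$, and the lattice of (F2) is $\Lambda_v$. At the node of $e$, the function $\varphi(h_s)/\sigma$ is $x^s$ times a unit. So it reduces to a multiple of $z^s$ at each interior point $q$ of $e$, and $H$ reduces to $H_q$. Thus $(X,D,H)$ is a smoothing that induces the given development.
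\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The series $(\cD+\cB,\cH)$ is diagrammatic. By Theorem~\ref{T:unobs} and Lemma~\ref{L:essential}, it suffices to show that every $\xi\in\Ob(\cD+\cB,\cH)$ vanishes at each essential point $v$.

If $K(v)=0$, then $\Gamma$ is a single point of genus one, and Lemma~\ref{L:vanish}(a) applies. If $K(v)>0$, we apply Lemma~\ref{L:vanish}(b) with $B=B_v$. For $r=1$ there is nothing to check. For $r\ge2$ we have $\deg B_v\ge4(r-1)K(v)>(r+1)K(v)$, so all the line bundles in question have negative degree.
\end{proof}

\begin{corollary}\label{C:anychar}
In any characteristic, a diagrammatic series $(\cD,\cH)$ is developable if and only if $(\cD+\cB,\cH)$ is smoothable for some effective $\cB$. In that case one may take $\deg\cB\le\dim\Ob(\cD,\cH)$, and $\cH$ has a development on every adapted vertex set.
\end{corollary}

\begin{proof}
For $P\in C_v^\circ$, the space $\Ob(\cD+P,\cH)$ consists of the elements of $\Ob(\cD,\cH)$ that vanish at $P$. So a suitable $P$ lowers the dimension whenever it is positive. Now apply Theorem~\ref{T:unobs} and Proposition~\ref{P:nec}.
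\end{proof}

\begin{remark}\label{R:pointed}
Call a development \emph{pointed} if some vector $\mathbf 1\in\bigcap_v\Lambda_v$ satisfies $\phi_v(\mathbf 1)=1$ for all $v$. Theorems~\ref{T:main} and~\ref{T:unobs} remain true for pointed smoothings and pointed developments.

Indeed, a pointed smoothing induces a pointed development. Conversely, let a smoothing induce a pointed development, and let $f\in H$ correspond to $\mathbf 1$. On each edge, $\nu_q(f)$ is concave, starts with slope zero, and vanishes at both ends. It is therefore identically zero, and $f$ has constant reduction everywhere. By (F1), $\tau_*\dv f=0$. So $(X,D+\dv f,f^{-1}H)$ is a pointed smoothing.
\end{remark}

\section{Applications}\label{S:appl}

In this section $\operatorname{char}\kappa=0$.

\subsection{Limit Linear Series of Rank One}

By Theorem~\ref{T:main} and Proposition~\ref{P:nec}, a pre-limit $g^1_d$ is smoothable if and only if it is diagrammatic and developable. We now show how this gives the sufficiency of the conditions in \cite{LM}.

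Let $(\cD,\cH)$ be diagrammatic of rank one with $1\in H_p$ for all $p$, and write $S(t)=\{0,m(t)\}$. The conditions of \cite{LM} are the following.
\begin{enumerate}
\item \emph{Solvability:} some function $\psi$ on $\Gamma$ has slope $m(t)$ in every direction $t$.
\item \emph{Intrinsic global compatibility:} there are nonconstant $g_p\in H_p$ with the following property. For each $\lambda$ and each component $U$ of $\{\psi>\lambda\}$, the value $g_p(t)$ is the same for all $p\in\psi^{-1}(\lambda)$ and all $t\in A_p$ pointing into $U$.
\end{enumerate}

\begin{proposition}
Conditions {\rm(1)} and {\rm(2)} give a pointed development, and hence a pointed smoothing.
\end{proposition}

\begin{proof}
Choose an adapted vertex set with $V=\psi^{-1}(\psi(V))$, and orient the edges so that $\psi$ increases. For $\lambda\in\psi(V)$, choose $\varpi_\lambda\in\KK$ of valuation $\lambda$. For each component $U$ of $\{\psi>\lambda\}$, lift the common value in (2) to $\gamma(U)\in R$. For $w\in V$, put
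\[
c_w=\sum_{\lambda\in\psi(V),\ \lambda<\psi(w)}\gamma(U_{\lambda,w})\,\varpi_\lambda ,
\]
where $U_{\lambda,w}$ is the component of $\{\psi>\lambda\}$ containing $w$. Let $W$ have basis $\mathbf 1,h$. Let $\Lambda_w$ have basis $\mathbf 1,\ (h-c_w\mathbf 1)/\varpi_{\psi(w)}$, and let $\phi_w$ send this basis to $1,g_w$.

Consider an edge $e:v\to w$ that starts at $t$ and has slope $m>0$. Its ends lie on consecutive levels, so $c_w=c_v+\gamma\varpi_{\psi(v)}$, where $\gamma$ lifts $g_v(t)$. Put $h_0=\mathbf 1$ and $h_m=(h-c_w\mathbf 1)/\varpi_{\psi(v)}$. These form a basis of $\Lambda_v$, and $\phi_v(h_m)=g_v-g_v(t)$ has order $m$ at $t$. Since $\psi(w)-\psi(v)=m\ell_e$, the pair $h_0,\pi_e^{-m}h_m$ is a basis of $\Lambda_w$. Its second member maps to a nonzero multiple of $g_w$, which has order $-m$ at the other end of $e$. Rescaling the two local parameters gives \eqref{E:matched}. The last assertion follows from Remark~\ref{R:pointed}.
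\end{proof}

\subsection{Exact Criteria in Higher Rank}

\begin{corollary}\label{C:exact}
Let $(\cD,\cH)$ be a diagrammatic pre-limit $g^r_d$. Suppose that each point $p$ with $K(p)>0$ satisfies
\[
\deg D_p-\sum_{t\in A_p}\max S(t)>K(p),
\]
or one of the conditions {\rm(b)} and {\rm(c)} of Lemma~\ref{L:vanish}. Then $(\cD,\cH)$ is smoothable if and only if it is developable. In particular, this equivalence holds for every diagrammatic series on a cycle of rational curves.
\end{corollary}

\begin{proof}
An essential point with $K(p)=0$ is all of $\Gamma$, and it satisfies the displayed inequality because $d\ge1$. Lemmas~\ref{L:essential} and~\ref{L:vanish} therefore give $\Ob(\cD,\cH)=0$, and Theorem~\ref{T:unobs} applies.
\end{proof}

\subsection{Developable Series That Need Many Base Points}

We perturb a power of a hyperelliptic pencil without changing its leading coefficients. The perturbations have more parameters than linear series of small degree can supply.

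\begin{proof}[Proof of Theorem~\ref{T:sharp}]
\emph{Step 1: the construction.} Take a trivalent metric tree with $g+1$ leaves whose $2g-1$ edge lengths are linearly independent over $\mathbb Q$. Embed it in the Berkovich projective line so that $\infty$ retracts to a trivalent vertex. At each leaf choose two $\KK$-points that retract to it along distinct directions. Let $u:Y\to\mathbb P^1$ be the double cover branched at these $2g+2$ points.

Each edge of the tree has an even number of branch points on either side. So the preimage $\Gamma$ of the tree consists of two copies of it, joined at the leaves $m_0,\dots,m_g$. This is a skeleton of $Y$. Its complex is minimal of genus $g$, and all its curves are rational. On $C_{m_i}$ there is a coordinate $z$ with marked points $0,\infty$ such that $\langle1,u\rangle$ reduces to $\langle1,z+z^{-1}\rangle$.

Let $(\cD,\cH^0)$ be the reduction of $(r\,u^*\infty,\langle1,u,\dots,u^r\rangle)$. It is diagrammatic and developable by Proposition~\ref{P:nec}. The space $H^0_{m_i}$ has as basis $1$ and the functions $z^{-k}+z^k$ for $1\le k\le r$. Choose elements $a_{ijk}\in\kappa$, for $0\le i\le g$ and $0<j<k\le r$, that are algebraically independent over $\mathbb Q$. Define
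\begin{equation}\label{E:perturb}
H_{m_i}=\Bigl\langle\,1,\ \ z^{-k}+z^k+\sum_{0<j<k}a_{ijk}z^j\ \ (1\le k\le r)\Bigr\rangle ,
\end{equation}
and put $H_p=H^0_p$ at all other points. The isomorphism $H^0_{m_i}\to H_{m_i}$ that matches the two bases preserves the order and the leading coefficient of every element at both marked points. Hence $(\cD,\cH)$ is diagrammatic. Composing the maps $\phi_{m_i}$ with these isomorphisms turns a development of $\cH^0$ into one of $\cH$.

\emph{Step 2: a lower bound for the field of definition.} Let $(X,D,H)$ be a smoothing of $(\cD+\cB,\cH)$, where $\cB$ is effective of degree $b$. Let $F\subset\KK$ be an algebraically closed field over which the curve and the linear series are defined. Thus $X=X_F\otimes\KK$ and $H=f\cdot(H_F\otimes\KK)$, with $H_F\subset F(X_F)$ and $f\in\KK(X)^*$. Let $\tilde F\subset\kappa$ be the residue field of $F$. We claim that
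\begin{equation}\label{E:lower}
\trdeg(F/\mathbb Q)\ \ge\ (2g-1)+(g+1)\binom r2 .
\end{equation}

The stable model of $X$ is defined over $R\cap F$. Hence the divisible group $\nu(F^*)$ contains the $2g-1$ independent lengths. The point $m_i$ is the midpoint of an edge of the stable graph. Choose the function $x$ of (F3) for this edge in $F(X_F)$, and rescale it by an element of $F$ so that $\nu_{m_i}(x)=0$. Its residue $\zeta$ generates over $\tilde F$ the residue field of $F(X_F)$ at $m_i$. With the appropriate orientation, $z=c\zeta$ for some $c\in\kappa^*$.

The space $\tilde f_{m_i}^{-1}H_{m_i}$ is spanned by the reduction of $H_F$, which lies in $\tilde F(\zeta)$. The space $H_{m_i}$ consists of Laurent polynomials and contains $1$. So $\tilde f_{m_i}^{-1}$ generates the fractional ideal of $\kappa[\zeta^{\pm1}]$ spanned by that reduction, and it therefore lies in $\tilde F(\zeta)$ up to a scalar. Thus $H_{m_i}$ is defined over $\tilde F$ in the coordinate $\zeta$.

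By \eqref{E:perturb}, its reduced echelon basis with pivots $\zeta^{-r},\dots,\zeta^{-1},1$ consists of $1$ and the functions
\[
\zeta^{-k}+c^{2k}\zeta^k+\sum_{0<j<k}a_{ijk}\,c^{k+j}\zeta^j .
\]
All these coefficients lie in $\tilde F$. Taking $k=1$ gives $c\in\tilde F$, and then all $a_{ijk}$ lie in $\tilde F$. Now \eqref{E:lower} follows from Abhyankar's inequality
\[
\trdeg(F/\mathbb Q)\ge\dim_{\mathbb Q}\nu(F^*)+\trdeg(\tilde F/\mathbb Q).
\]

\emph{Step 3: an upper bound.} The line bundle $L=\cO(D)$ has degree $2r+b$.

Suppose first that $L$ is nonspecial. The curve, the line bundle and the subspace depend on $3g-3$, $g$ and $(r+1)(r+b-g)$ parameters. We may choose $F$ with transcendence degree at most their sum. Then \eqref{E:lower} gives
\[
(r+1)\,b\ \ge\ (g-1)\binom r2+(g-2)(r-1).
\]
Hence $b\ge\frac{r}{2(r+1)}(r-1)(g-1)\ge\frac13(r-1)(g-1)$.

Suppose now that $L$ is special, with $h^0(L)=r+1+j$. Clifford's theorem gives $2j\le b$. By Martens' theorem \cite[Chapter IV, Theorem 5.1]{ACGH} and Serre duality, the special line bundles of degree $d'$ with $h^0=s+1\ge1$ on a fixed curve form a family of dimension at most $d'-2s$. So on a fixed curve the linear series depends on at most
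\[
(b-2j)+(r+1)j\ \le\ (r+1)b/2
\]
parameters.

Imposing $r-1$ zeros on the series shows that $X$ has a map to $\mathbb P^1$ of degree $k\le r+b+1$. This map has at most $2g+2k-2$ branch points, three of which can be normalized. The curve is defined over the algebraic closure of the field they generate. We may therefore choose $F$ with
\[
\trdeg(F/\mathbb Q)\le 2g+2r+2b-3+(r+1)b/2 .
\]
Now \eqref{E:lower} gives
\[
(r+5)\,b\ \ge\ (r-1)\bigl((g+1)r-4\bigr)\ \ge\ r(r-1)(g-1).
\]
Since $r\ge2$, we conclude that $b\ge\frac27(r-1)(g-1)$ in both cases.
\end{proof}

For $g=r=2$, the example is a pre-limit $g^2_4$ on a theta graph with very general edge lengths. So base points can be necessary even on a general complex and in the nonspecial range of degrees.

\begin{thebibliography}{ACGH}

\bibitem[AB]{AB} O. Amini and M. Baker, \emph{Linear series on metrized complexes of algebraic curves}, Math. Ann. 362 (2015), 55--106.

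\bibitem[ABBR]{ABBR} O. Amini, M. Baker, E. Brugall\'e and J. Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. 2 (2015); arXiv:1303.4812.

\bibitem[AG]{AG} O. Amini and L. Gierczak, \emph{Limit linear series: combinatorial theory}, arXiv:2209.15613.

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. 56 (1981), 1--38.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem[BPR]{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, in Tropical and Non-Archimedean Geometry, Contemp. Math. 605, Amer. Math. Soc., 2013.

\bibitem[Ca]{Ca} D. Cartwright, \emph{Lifting matroid divisors on tropical curves}, Res. Math. Sci. 2 (2015).

\bibitem[CFPU]{CFPU} M.-W. Cheung, L. Fantini, J. Park and M. Ulirsch, \emph{Faithful realizability of tropical curves}, Int. Math. Res. Not. (2016).

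\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986), 337--371.

\bibitem[He]{He} X. He, \emph{Smoothing of limit linear series on curves and metrized complexes of pseudocompact type}, arXiv:1707.04624.

\bibitem[HZ]{HZ} X. He and N. Zhang, \emph{Degenerations of Grassmannians via lattice configurations}, I and II, arXiv:1910.08163 and arXiv:2305.00158.

\bibitem[LM]{LM} Y. Luo and M. Manjunath, \emph{Smoothing of limit linear series of rank one on saturated metrized complexes of algebraic curves}, arXiv:1411.2325.

\bibitem[MS]{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to Tropical Geometry}, Amer. Math. Soc., 2015.

\bibitem[Os]{Os} B. Osserman, \emph{Limit linear series for curves not of compact type}, arXiv:1406.6699.

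\bibitem[OP]{OP} B. Osserman and S. Payne, \emph{Lifting tropical intersections}, Doc. Math. 18 (2013), 121--175.

\end{thebibliography}

\end{document}
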